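\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{Pulsating travelling fronts:\\ A short proof of the homogenized KPP speed}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} El Smaily found the asymptotics of the minimal speed of KPP pulsating fronts in a periodic domain as the diffusion becomes large, and deduced the homogenized speed. We prove this theorem with two integrations by parts and one use of the Poincar\'e inequality. No limit of eigenfunctions is taken. The proof gives an explicit error bound of optimal order, and it allows advection of size $M^\gamma$, where $M$ is the diffusion factor, for every $\gamma<1$ instead of $0\le\gamma\le1/2$. The limits for small diffusion and for small or large reaction are recovered as well. Section~\ref{s:hom} treats homogenization, with no structural condition on the diffusion matrix.

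\section{Introduction}

The planar fronts of the Fisher--KPP equation $u_t=\Delta u+f(u)$ have minimal speed $2\sqrt{f'(0)}$. For the periodic problem
\begin{equation}\label{pde}
\left\{\begin{array}{ll}
u_t=\nabla\cdot(A(z)\nabla u)+q(z)\cdot\nabla u+f(z,u),& t\in\R,\ z\in\Omega,\\[2pt]
\nu\cdot A\nabla u=0,& t\in\R,\ z\in\partial\Omega,
\end{array}\right.
\end{equation}
the minimal speed is determined by a family of non-selfadjoint eigenvalue problems and is rarely explicit. El Smaily \cite[Theorem 4.1]{ES} showed that the Fisher--KPP formula reappears, with averaged coefficients, when the diffusion is large. We take this as the main theorem of \cite{ES}: it holds in general periodic domains, and the small period, small reaction and homogenization limits of that paper are rescalings of it.

Our purpose is to give it a simpler proof. Section~\ref{s:frame} fixes the setting and reviews earlier work. The theorem is stated, in a stronger form, in Section~\ref{s:large}, and its whole proof is Section~\ref{s:main}. The other regimes, stated in Sections~\ref{s:small} and \ref{s:reac}, are not needed for that proof.

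\section{The periodic framework}\label{s:frame}

\subsection{Assumptions and pulsating fronts}

The following assumptions are those of \cite{ES} and hold throughout. Let $1\le d\le N$, and write $z=(x,y)\in\R^d\times\R^{N-d}$. The domain $\Omega\subset\R^N$ is nonempty, open, connected and of class $C^3$, with outward normal $\nu$. It is bounded in $y$ and invariant under the lattice $\Lambda=L_1\mathbb Z\times\dots\times L_d\mathbb Z\times\{0\}$. ``Periodic'' means $\Lambda$-invariant, and $C=\{z\in\Omega:\ 0<x_i<L_i\hbox{ for }1\le i\le d\}$ is the cell. The coefficients are periodic and satisfy, for some $\delta>0$:
\begin{itemize}
\item $A\in C^{2,\delta}(\overline\Omega)$ is symmetric, and $A\ge\alpha_1I$ with $\alpha_1>0$;
\item $q\in C^{1,\delta}(\overline\Omega)$, $\nabla\cdot q=0$ in $\Omega$, $q\cdot\nu=0$ on $\partial\Omega$, and $\int_Cq_i=0$ for $1\le i\le d$;
\item $f\in C^{1,\delta}(\overline\Omega\times[0,1])$ vanishes at $u=0$ and $u=1$, is nonincreasing in $u$ on some interval $[1-\rho,1]$, and $0<f(z,u)\le\zeta(z)u$ for $0<u<1$, where $\zeta(z)=f'_u(z,0)>0$.
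\end{itemize}

Fix a unit vector $e\in\R^d\times\{0\}$. A \emph{pulsating front} of speed $c\neq0$ in the direction $e$ is a classical solution $0\le u\le1$ of (\ref{pde}) such that $u(t-\ell\cdot e/c,z)=u(t,z+\ell)$ for all $\ell\in\Lambda$, with $u\to1$ as $z\cdot e\to-\infty$ and $u\to0$ as $z\cdot e\to+\infty$. The limits are local in $t$ and uniform in the directions orthogonal to $e$.\footnote{These two limits are printed in the opposite order in \cite{ES}. Our orientation is the one that matches the operator (\ref{op}), which is the operator used there.}

We use the notation
$$\av g=\frac1{|C|}\int_Cg,\qquad \|g\|=\av{g^2}^{1/2},\qquad |p|_A^2=p\cdot Ap,\qquad a=e\cdot Ae .$$

\subsection{Known results}

As in \cite{ES}, the starting point is the variational formula for the minimal speed.

\begin{thm}[Berestycki, Hamel \cite{BH}; Berestycki, Hamel, Nadirashvili \cite{BHN1}]\label{t:var}
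Pulsating fronts of speed $c$ in the direction $e$ exist if and only if
$$c\ \ge\ c^*(A,q,f):=\min_{\lambda>0}\frac{k(\lambda)}\lambda .$$
Here $k(\lambda)$ is the principal eigenvalue of
\begin{equation}\label{op}
\mathcal L_\lambda\psi=\nabla\cdot(A\nabla\psi)+(q-2\lambda Ae)\cdot\nabla\psi+\big[\lambda^2e\cdot Ae-\lambda\nabla\cdot(Ae)-\lambda q\cdot e+\zeta\big]\psi .
\end{equation}
That is, $\mathcal L_\lambda\psi=k(\lambda)\psi$ for a periodic function $\psi\in C^2(\overline\Omega)$, positive on $\overline\Omega$, with $\nu\cdot A\nabla\psi=\lambda(\nu\cdot Ae)\psi$ on $\partial\Omega$.
\end{thm}

We also need two textbook facts about $\overline\Omega/\Lambda$, which is a compact connected manifold, possibly with boundary. Let the function $g$ and the vector field $F$ be periodic and of class $C^1(\overline\Omega)$. The divergence theorem gives
\begin{equation}\label{ibp}
\av{g\,\nabla\cdot F}=-\av{F\cdot\nabla g}\qquad\hbox{if }F\cdot\nu=0\hbox{ on }\partial\Omega ,
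\end{equation}
and the Poincar\'e inequality gives $\kappa=\kappa(\Omega,\Lambda,A)>0$ such that\footnote{No compactness theorem is needed for this. On a ball or a half-ball one integrates along segments. The inequality survives bi-Lipschitz changes of variables and passes to the union of two overlapping sets. For $\Omega=\R^N$, Fourier series give $\kappa=4\pi^2\alpha_1/\max_i L_i^2$.}
\begin{equation}\label{poinc}
\kappa\,\|g-\av g\|^2\le\av{|\nabla g|_A^2}.
\end{equation}

Let us describe the earlier proofs, and what we take from them. In \cite{ES}, the lower bound on the speed comes from testing the eigenvalue equation with $1/\psi$. We keep that step. For the upper bound, the equation is tested with $\psi$ to bound the eigenvalues and the $H^1$ norms of the eigenfunctions. A subsequence is then extracted, its limit is identified by weak lower semicontinuity and elliptic regularity, and the limit is taken in a third integral identity. Zlato\v s \cite{Z} uses the same two tests, also followed by a compactness argument, for large advection. The homogenized speed for general $A$ was found for $N=1$ by El Smaily, Hamel and Roques \cite{EHR}, together with its second order variation. Nadin \cite{N} treated $\Omega=\R^N$, by means of a new variational characterization of nonsymmetric principal eigenvalues.

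Our observation is that the identity obtained by testing with $\psi$ already contains the sharp upper bound, provided that its gradient term is used to absorb the oscillation of the potential. Everything that comes after this identity in \cite{ES} can then be dropped. This use of the Poincar\'e inequality is known from deviation bounds for Markov processes; see Cattiaux and Guillin \cite[Proposition 1.2]{CG} and Guillin, L\'eonard, Wu and Yao \cite[Theorem 3.1]{GLWY}. The form that we need is proved in (\ref{key})--(\ref{up}) below.

\section{The minimal speed for large diffusion factors}\label{s:large}

\begin{thm}\label{t:main}
Assume that
\begin{equation}\label{H}
\nabla\cdot(Ae)=0\ \hbox{ in }\Omega,\qquad \nu\cdot Ae=0\ \hbox{ on }\partial\Omega .
\end{equation}
There is a constant $K$, given in (\ref{K}), such that for all $M>0$ and $\theta\in\R$,
\begin{equation}\label{main}
0\ \le\ \frac{c^*(MA,\theta q,f)}{\sqrt M}-2\sqrt{\av a\av\zeta}\ \le\ K\Big(\frac1M+\frac{\theta^2}{M^2}\Big).
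\end{equation}
In particular, for every $\gamma<1$,
$$\lim_{M\to+\infty}\frac{c^*(MA,M^\gamma q,f)}{\sqrt M}=2\sqrt{\av{e\cdot Ae}}\,\sqrt{\av\zeta}.$$
\end{thm}

Theorem 4.1 of \cite{ES} is the last assertion for $0\le\gamma\le1/2$, under the same hypotheses. The assertion can fail for $\gamma=1$, and the order $1/M$ cannot be improved (Remark~\ref{r:sharp}).

\section{The minimal speed for small diffusion factors}\label{s:small}

The opposite limit is studied in \cite{ES} in the following \emph{shear setting}. The domain is $\Omega=\R\times\omega$ and $e=(1,0,\dots,0)$. Points are now written $(x,y)\in\R\times\omega$, and
$$A=A(y),\qquad A(y)e=a(y)e,\qquad \zeta=\zeta(y),\qquad q=q_1(y)e .$$
These conditions imply (\ref{H}).

\begin{thm}[{\cite[Theorems 3.1 and 3.3]{ES}}]\label{t:small}
In the shear setting:

a) if $a$ and $\zeta$ have a common maximum point, for instance if one of them is constant, then
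$$\lim_{M\to0^+}\frac{c^*(MA,0,f)}{\sqrt M}=2\sqrt{\max a\,\max\zeta}\,;$$

b) for any $a$ and $\zeta$, one has $c^*(MA,q,f)\to\max(-q_1)$ as $M\to0^+$.
\end{thm}

\section{The minimal speed for small or large reaction factors}\label{s:reac}

\begin{thm}\label{t:reac}
a) Under (\ref{H}), for all $B>0$ and $\gamma>0$,
$$0\le\frac{c^*(A,B^\gamma q,Bf)}{\sqrt B}-2\sqrt{\av a\av\zeta}\le K(B+B^{2\gamma}).$$

b) Under the assumptions of Theorem \ref{t:small} a),
$$\lim_{B\to+\infty}\frac{c^*(A,0,Bf)}{\sqrt B}=2\sqrt{\max a\,\max\zeta}.$$
\end{thm}

Letting $B\to0^+$ in a) gives \cite[Theorem 5.2]{ES}, where $\gamma\ge1/2$. Part b) contains \cite[Theorem 5.1]{ES}.

\section{Proofs of the results}

\subsection{Proof of Theorem \ref{t:main}}\label{s:main}

Apply Theorem \ref{t:var} to $(MA,\theta q,f)$, and write its parameter as $\lambda/\sqrt M$. By (\ref{H}),
\begin{equation}\label{speed}
\frac{c^*(MA,\theta q,f)}{\sqrt M}=\min_{\lambda>0}\frac{\mu(\lambda)}\lambda ,
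\end{equation}
where $\mu=\mu(\lambda)$ and a periodic function $\psi>0$, normalized by $\|\psi\|=1$, satisfy
\begin{equation}\label{eig}
M\nabla\cdot(A\nabla\psi)+b\cdot\nabla\psi+V\psi=\mu\psi\ \hbox{ in }\Omega,\qquad\nu\cdot A\nabla\psi=0\ \hbox{ on }\partial\Omega,
\end{equation}
with
$$b=\theta q-2\lambda\sqrt M\,Ae,\qquad V=\lambda^2a+\zeta-\frac{\lambda\theta}{\sqrt M}\,q\cdot e .$$
Since $\av{q\cdot e}=0$, we have $\av V=\lambda^2\av a+\av\zeta$. The field $b$ is divergence free and tangent to $\partial\Omega$, so $\av{b\cdot\nabla\ln\psi}=\av{b\cdot\nabla(\psi^2)}=0$ by (\ref{ibp}). Hence, multiplying (\ref{eig}) by $1/\psi$ and by $\psi$, and averaging, we get
\begin{align}
\mu&=\av V+M\av{|\nabla\ln\psi|_A^2},\label{id1}\\
\mu&=\av{V\psi^2}-M\av{|\nabla\psi|_A^2}.\label{id2}
\end{align}

\emph{Lower bound.} By (\ref{id1}), $\mu/\lambda\ge\lambda\av a+\av\zeta/\lambda\ge2\sqrt{\av a\av\zeta}$ for every $\lambda>0$.

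\emph{Upper bound.} Put $W=V-\av V$, $m=\av\psi\in(0,1]$ and $s=\|\psi-m\|$. Since $\av W=0$ and $\|\psi+m\|\le2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{key}
\av{W\psi^2}=\av{W(\psi-m)(\psi+m)}\le2\|W\|_\infty\,s .
\end{equation}
Therefore, by (\ref{id2}) and (\ref{poinc}),
\begin{equation}\label{up}
\mu-\av V\ \le\ 2\|W\|_\infty\,s-\kappa Ms^2\ \le\ \frac{\|W\|_\infty^2}{\kappa M}.
\end{equation}
Take $\lambda=\lambda_0:=\sqrt{\av\zeta/\av a}$. Then $\av V/\lambda_0=2\sqrt{\av a\av\zeta}$, and $\|W\|_\infty^2\le\kappa\lambda_0K(1+\theta^2/M)$ with
\begin{equation}\label{K}
K=\frac{\|\lambda_0^2a+\zeta-2\av\zeta\|_\infty^2+\lambda_0^2\|q\cdot e\|_\infty^2}{\kappa\lambda_0}.
\end{equation}
Dividing (\ref{up}) by $\lambda_0$ and using (\ref{speed}) gives (\ref{main}).\hfill$\Box$

\subsection{Proof of Theorem \ref{t:small}}

We use concentrated test functions, as in \cite{ES}. We insert them directly in (\ref{eig}), as is done with first integrals in \cite{BHN2,Z}, so that no reduction to a selfadjoint problem is needed.

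Let $\theta\ge0$, and let $\varphi=\varphi(y)\in C^1(\overline\omega)$ be periodic with $\|\varphi\|=1$. The field $\varphi^2b$ is parallel to $e$ and independent of $x$, so it is divergence free and tangent to $\partial\Omega$. Multiplying (\ref{eig}) by $\varphi^2/\psi$ and averaging thus gives
$$\mu=\av{V\varphi^2}-M\av{|\nabla\varphi|_A^2}+M\av{|\nabla\varphi-\varphi\nabla\ln\psi|_A^2}.$$
Together with (\ref{id2}), this yields $\av{V\varphi^2}-M\av{|\nabla\varphi|_A^2}\le\mu\le\max V$. Suppose that
$$r:=\av{\zeta\varphi^2}-M\av{|\nabla\varphi|_A^2}\ge0,$$
which holds for small $M$. Then (\ref{speed}) gives
\begin{equation}\label{shear}
2\sqrt{Mr\av{a\varphi^2}}-\theta\av{q_1\varphi^2}\ \le\ c^*(MA,\theta q,f)\ \le\ 2\sqrt{M\max a\,\max\zeta}+\theta\max(-q_1).
\end{equation}
For a), take $\theta=0$ and divide by $\sqrt M$. For b), take $\theta=1$. As $M\to0^+$ with $\varphi$ fixed, the upper bounds tend to the claimed limits, and the lower bounds tend to $2\sqrt{\av{a\varphi^2}\av{\zeta\varphi^2}}$ and $-\av{q_1\varphi^2}$ respectively.

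Let $y_0\in\overline\omega$ maximize both $a$ and $\zeta$ in case a), and $-q_1$ in case b). Choose $\varphi$ supported in a small ball of $\omega$ near $y_0$ and in its periodic translates. As the ball shrinks to $y_0$, we have $\av{g\varphi^2}\to g(y_0)$ for $g=a,\zeta,q_1$. Both assertions follow.\hfill$\Box$

\begin{remark}\label{r:sharp}
{\rm Inequality (\ref{shear}) also shows that Theorem \ref{t:main} is sharp. Take $\Omega=\R^2$, $A=I$, $f=\zeta(y)u(1-u)$, $M\ge1$ and $\varphi=\sqrt{1-\tau^2}+\tau\sqrt2\cos y$. Then $\av{|\nabla\varphi|^2}=\tau^2$ and $\av{\varphi^2\sqrt2\cos y}=2\tau\sqrt{1-\tau^2}$.

For $\zeta=1$ and $q_1=-\sqrt2\cos y$, the choice $\tau=(2M)^{-1/2}$ gives
$$c^*(MA,Mq,f)/\sqrt M\ge\sqrt2+\sqrt{2-1/M}.$$
So the ratio does not tend to $2$ when $\gamma=1$. For $\zeta=2+\sqrt2\cos y$, the choice $\tau=1/M$ gives
$$c^*(MA,0,f)/\sqrt M\ge2\sqrt{2+M^{-1}+O(M^{-3})}.$$
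So the error in (\ref{main}) is exactly of order $1/M$.}
\end{remark}

\subsection{Proof of Theorem \ref{t:reac}}

Multiplying $A$, $q$ and $f$ by the same positive constant multiplies $\mathcal L_\lambda$, and hence $c^*$, by that constant. With $M=1/B$, it follows that
$$\frac{c^*(A,B^\gamma q,Bf)}{\sqrt B}=\frac{c^*(MA,MB^\gamma q,f)}{\sqrt M}.$$
Part a) is (\ref{main}) with $\theta=MB^\gamma$. Part b) follows from Theorem \ref{t:small} a) on taking $q=0$.\hfill$\Box$

\section{Application to homogenization}\label{s:hom}

For $\eps>0$, let $c^*_\eps$ be the minimal speed in the domain $\eps\Omega$ for the coefficients $A(z/\eps)$, $q(z/\eps)$ and $f(z/\eps,u)$. To cover the case where (\ref{H}) fails, let $\chi$ be the usual periodic corrector, defined up to a constant by
\begin{equation}\label{cell}
\xi=e+\nabla\chi,\qquad\nabla\cdot(A\xi)=0\ \hbox{ in }\Omega,\qquad\nu\cdot A\xi=0\ \hbox{ on }\partial\Omega .
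\end{equation}
Under (\ref{H}) one simply has $\chi=0$. In general, $\chi$ exists by (\ref{poinc}) and the Lax--Milgram lemma, and it belongs to $C^2(\overline\Omega)$ by Schauder theory.

\begin{thm}\label{t:hom}
There is a constant $K'$ such that, for all $\eps>0$,
$$0\le c^*_\eps-2\sqrt{\av{\xi\cdot A\xi}\av\zeta}\le K'\eps^2 .$$
In particular, under (\ref{H}), $c^*_\eps\to2\sqrt{\av{e\cdot Ae}\av\zeta}$ as $\eps\to0^+$.
\end{thm}

The last assertion is \cite[Theorem 8.1]{ES}, and its case $\Omega=\R^N$ is \cite[Theorem 4.3]{ES}. For $N=1$, the number $\av{\xi\cdot A\xi}$ is the harmonic mean of $A$, and we recover the limit found in \cite{EHR}.

\medskip\noindent\textbf{Proof.} A function $u$ is a front of speed $c$ in $\eps\Omega$ if and only if $u(t,\eps z)$ is a front of speed $c/\eps$ in $\Omega$ for the coefficients $(\eps^{-2}A,\eps^{-1}q,f)$. Thus
\begin{equation}\label{scale}
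c^*_\eps=\eps\,c^*(\eps^{-2}A,\eps^{-1}q,f).
\end{equation}
Under (\ref{H}), the result is (\ref{main}) with $M=\eps^{-2}$ and $\theta=\eps^{-1}$.

In general it is enough to prove (\ref{main}) with $a=\xi\cdot A\xi$. We do so by an exponential change of unknown, of the kind that underlies the formulas of \cite{N}. The eigenvalue problem of Theorem~\ref{t:var} says that $U=\exp(-\lambda z\cdot e)\,\psi$ satisfies $\mathcal L_0U=k(\lambda)U$ in $\Omega$ and $\nu\cdot A\nabla U=0$ on $\partial\Omega$. Write
$$U=\exp\big(-\lambda(z\cdot e+\chi)\big)\,\widetilde\psi .$$
Then $\widetilde\psi$ is positive and periodic. Since $\nabla(z\cdot e+\chi)=\xi$, it solves the same eigenvalue problem as $\psi$, with $e$ replaced by $\xi$ in (\ref{op}) and in the boundary condition. This applies equally to $(MA,\theta q,f)$, with the same $\chi$.

Section~\ref{s:main} uses only three properties of $e$: condition (\ref{H}), $\av{q\cdot e}=0$ and $\av{e\cdot Ae}>0$. The field $\xi$ has all three. The first is (\ref{cell}). The second holds because $\av{q\cdot\nabla\chi}=0$ by (\ref{ibp}). If the third failed, $z\cdot e+\chi$ would be constant on the connected set $\Omega$, although $\chi$ is bounded and $z\cdot e$ is not. So Section~\ref{s:main} applies unchanged with $\xi$ in place of $e$.\hfill$\Box$

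\begin{remark}
{\rm Formula (\ref{scale}) also covers large periods. Under the assumptions of Theorem~\ref{t:small}~a), with $q=0$, it gives $c^*_\eps\to2\sqrt{\max a\,\max\zeta}$ as $\eps\to+\infty$. This contains \cite[Theorem 3.4]{ES}.}
\end{remark}

\section{Conclusions}

The large diffusion, small reaction and homogenization limits of the minimal KPP speed all follow from the estimate
$$\av V\le\mu\le\av V+\frac{\|V-\av V\|_\infty^2}{\kappa M}$$
for the principal eigenvalue of (\ref{eig}). This estimate holds for every $M$, which removes the compactness argument and gives the rate. It does not involve the drift $b$, which accounts for the wider range of advection amplitudes. The monotonicity results of \cite{ES}, and the questions raised there about nonlinearities that are not of KPP type, are not treated here.

\end{document}
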